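# Local Affinity of $\ell^1$-Analysis Minimizers: A Short Primal Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the recovery of a signal from linear observations $y$ by least squares with the penalty $\lambda\|D^*x\|_1$. Vaiter, Deledalle, Peyré, Dossal and Fadili proved that, outside an explicit transition space, minimizers follow an explicit affine function of $(y,\lambda)$. We give a short proof of this theorem with the same hypotheses, formula and exceptional set. It uses no subdifferential calculus, no dual certificate and no pseudoinverse. Optimality is expressed by finitely many slopes, each a linear form in $(y,\lambda)$. Outside the transition space, each of these forms is either positive or identically zero. The same argument gives a necessary and sufficient condition for the affine formula to persist. We also recover the Jacobian of the prediction and the unbiased estimator of the degrees of freedom.

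## 1. Introduction

### 1.1. Sparse Analysis Regularization of Inverse Problems

A signal $x_0\in\mathbb R^N$ is observed through $y=\Phi x_0+w\in\mathbb R^Q$, where $\Phi$ is a matrix of arbitrary rank and $w$ is noise. Given a dictionary $D=(d_i)_{i=1}^P$ of vectors of $\mathbb R^N$ and a parameter $\lambda>0$, one estimates $x_0$ by solving

$$
\min_{x\in\mathbb R^N}\ \mathcal L_{y,\lambda}(x),\qquad \mathcal L_{y,\lambda}(x)=\tfrac12\|y-\Phi x\|^2+\lambda\|D^*x\|_1. \tag{$\mathcal P_\lambda(y)$}
$$

The Lasso and anisotropic total variation regularization are special cases. As in [1], the standing assumption is

$$
\operatorname{Ker}\Phi\cap\operatorname{Ker}D^*=\{0\}. \tag{$H_0$}
$$

It makes the objective coercive, so the minimizers form a nonempty compact convex set.

### 1.2. Local Behavior of Minimizers

Once the signs of $D^*x$ are fixed, a minimizer solves a linear system. This suggests an affine formula for nearby values of $(y,\lambda)$. The difficulty is to show that the formula continues to give a minimizer.

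The proof in [1] does so by constructing a dual certificate for the perturbed problem. For a redundant dictionary, certificates need not be unique, and some of their entries may be stuck at the bounds $\pm1$. One must therefore select a perturbed certificate and verify that it is admissible. We avoid this construction by checking that the objective decreases in no direction.

### 1.3. Contributions

1. **A primal proof.** We prove the main theorem of [1] as stated there (Theorem 1). Besides linear algebra and the definition of convexity, the proof uses only the fact that a polyhedral cone is finitely generated.
2. **An exact criterion.** The proof characterizes the points at which the conclusion holds (Proposition 1).
3. **Consequences.** We deduce that every minimizer has a local linear continuation (Corollary 1). We also recover the results of [1] on the prediction and the degrees of freedom (Theorem 2 and Corollary 2).

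The results of [1] on arbitrary estimators, on the reliability of risk estimates and on their computation are not revisited.

### 1.4. Organization of the Paper

Section 2 states the perturbation results and Section 3 applies them to risk estimation. Section 4 compares the argument with earlier ones. Appendix A contains the proofs, and that of the main theorem is entirely within A.1 and A.2.

### 1.5. Notation

We write $D_J$ for the submatrix of columns indexed by $J$, and $s_J$ for the corresponding subvector of $s$. The *$D$-support* of $x$ is $I=\{i:\langle d_i,x\rangle\ne0\}$, and its *$D$-cosupport* is $J=I^c$. For any index set $J$, let

$$
\mathcal G_J=\operatorname{Ker}D_J^*=(\operatorname{Im}D_J)^\perp ,
$$

with $\mathcal G_\emptyset=\mathbb R^N$. A pair $(y,\lambda)\in\mathbb R^Q\times(0,\infty)$ is abbreviated as $p$, and likewise $\bar p=(\bar y,\bar\lambda)$.

## 2. Perturbation Theory

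### 2.1. Local Affine Parameterization

The definitions below are those of [1]. Suppose that an index set $J$ satisfies

$$
\operatorname{Ker}\Phi\cap\mathcal G_J=\{0\}. \tag{$H_J$}
$$

Let the columns of $U$ form a basis of $\mathcal G_J$, and set

$$
\Gamma^{[J]}=U(U^*\Phi^*\Phi U)^{-1}U^*,\qquad
\tilde\Pi^{[J]}=\Phi^*(\Phi\Gamma^{[J]}\Phi^*-\mathrm{Id}),\qquad
\tilde\Omega^{[J]}=(\Phi^*\Phi\Gamma^{[J]}-\mathrm{Id})D_{J^c},
$$

with $\Gamma^{[J]}=0$ if $\mathcal G_J=\{0\}$. By inspection, $\Gamma^{[J]}$ takes values in $\mathcal G_J$, vanishes on $\mathcal G_J^\perp$, and satisfies $\Gamma^{[J]}\Phi^*\Phi x=x$ for $x\in\mathcal G_J$. Moreover, $\Phi\Gamma^{[J]}\Phi^*$ is the orthogonal projector onto $\Phi(\mathcal G_J)$.

**Definition 1.** For $J$ satisfying $(H_J)$, a subset $K\subseteq J$, and sign vectors $s_{J^c}\in\{\pm1\}^{J^c}$ and $\varepsilon_K\in\{\pm1\}^K$, let

$$
\mathcal H_{J,K,s_{J^c},\varepsilon_K}=\Big\{(y,\lambda):\ \tilde\Pi^{[J]}y-\lambda\tilde\Omega^{[J]}s_{J^c}+\lambda D_K\varepsilon_K\ \perp\ \mathcal G_{J\setminus K}\Big\}.
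$$

The *transition space* $\mathcal H$ is the union of those sets for which $\operatorname{Im}\tilde\Pi^{[J]}\not\subseteq\operatorname{Im}D_{J\setminus K}$.

**Theorem 1** ([1, Theorem 1]). *Let $\lambda>0$ and $(y,\lambda)\notin\mathcal H$. Let $x$ solve $\mathcal P_\lambda(y)$, with $D$-support $I$, $D$-cosupport $J$ and $s=\operatorname{sign}(D^*x)$, and assume $(H_J)$. Define*

$$
X(\bar y,\bar\lambda)=\Gamma^{[J]}\Phi^*\bar y-\bar\lambda\,\Gamma^{[J]}D_Is_I .
$$

*Then $X(y,\lambda)=x$. For all $(\bar y,\bar\lambda)$ in an open neighborhood of $(y,\lambda)$, the vector $X(\bar y,\bar\lambda)$ solves $\mathcal P_{\bar\lambda}(\bar y)$ and has the sign pattern $s$.*

The idea is as follows. Only finitely many directions need to be tested, and a positive slope stays positive under small perturbations. A zero slope gives one of the equations in Definition 1. Outside $\mathcal H$, this forces the slope to be independent of $\bar y$, and then it stays zero.

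Call a direction $h$ *flat* at $x$ if the one-sided derivative of $\mathcal L_{y,\lambda}$ at $x$ along $h$ is zero.

**Proposition 1.** *Take any $(y,\lambda)$ with $\lambda>0$, possibly in $\mathcal H$, and a solution $x$ whose $D$-cosupport $J$ satisfies $(H_J)$. The conclusion of Theorem 1 holds if and only if $\Phi h\in\Phi(\mathcal G_J)$ for every direction $h$ that is flat at $x$.*

This criterion can hold inside $\mathcal H$. For $\Phi=1$ and $D=(1\ \ 1)$, the choice $J=K=\{1,2\}$ and $\varepsilon_K=(1,-1)$ shows that $(0,\lambda)\in\mathcal H$. Yet the solution is $0$ whenever $|y|<2\lambda$.

Minimizers that violate $(H_J)$ are covered by convexity.

**Corollary 1.** *Let $\lambda>0$ and $(y,\lambda)\notin\mathcal H$. For every solution $x$ of $\mathcal P_\lambda(y)$, there is a linear map $X$ such that $X(y,\lambda)=x$ and $X(\bar y,\bar\lambda)$ solves $\mathcal P_{\bar\lambda}(\bar y)$ for all $(\bar y,\bar\lambda)$ near $(y,\lambda)$.*

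### 2.2. Local Variations of the Prediction

Fix $\lambda>0$ and put $\mathcal H_{\cdot,\lambda}=\{y:(y,\lambda)\in\mathcal H\}$. The *prediction* is $\mu_\lambda(y)=\Phi x$, where $x$ solves $\mathcal P_\lambda(y)$. The next statement contains [1, Theorem 2].

**Theorem 2.**

(i) *The set $\mathcal H_{\cdot,\lambda}$ is closed and has Lebesgue measure zero.*

(ii) *For every $y$, each extreme point of the solution set has a $D$-cosupport $J$ satisfying $(H_J)$. In particular, such a solution exists.*

(iii) *The map $\mu_\lambda$ is single-valued and $1$-Lipschitz. It is locally affine, hence $C^\infty$, outside $\mathcal H_{\cdot,\lambda}$. There,*

$$
\frac{\partial\mu_\lambda}{\partial y}(y)=\Phi\Gamma^{[J]}\Phi^*,
$$

*where $J$ is the $D$-cosupport of any solution for which $(H_J)$ holds.*

## 3. Unbiased Risk Estimation

Now let $w\sim\mathcal N(0,\sigma^2\mathrm{Id})$ and $\mu_0=\Phi x_0$. The degrees of freedom of the prediction are

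$$
df_\lambda=\sigma^{-2}\sum_{i=1}^Q\operatorname{cov}\big(y_i,\mu_\lambda(y)_i\big).
$$

For $y\notin\mathcal H_{\cdot,\lambda}$, choose $J=J(y)$ as in Theorem 2(iii).

**Corollary 2** ([1, Corollary 1]). *One has $df_\lambda=\mathbb E\dim\mathcal G_J$. For every matrix $A$ with $Q$ columns,*

$$
\|A(y-\mu_\lambda(y))\|^2-\sigma^2\operatorname{tr}(A^*A)+2\sigma^2\operatorname{tr}\big(A\Phi\Gamma^{[J]}\Phi^*A^*\big)
$$

*is an unbiased estimator of $\mathbb E\|A(\mu_\lambda(y)-\mu_0)\|^2$.*

The choice $A=\mathrm{Id}$ gives the prediction risk. The choice $A=\Phi^+$ gives the projection risk, which is the estimation risk when $\Phi$ is injective.

## 4. Relation to Other Works

### 4.1. Local variations

Theorem 1, its formula and the set $\mathcal H$ are due to Vaiter et al. [1]. Their proof first derives subdifferential optimality conditions, an implicit equation for the solution, and a certificate test for candidates. It then splits a certificate into saturated and unsaturated entries, corrects the latter with a pseudoinverse, and verifies the result by computation.

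We retain the implicit equation, which takes one line, and the observation that nonzero signs persist. All the work on certificates is replaced by the remark that a linear function with a local minimum is zero. The data $(K,\varepsilon_K)$ indexing $\mathcal H$ appear here as the support and signs of $D_J^*h$ for a flat direction $h$.

Tibshirani and Taylor [2, Lemma 9] independently proved local stability at fixed $\lambda$ for almost every $y$, by tracking a solution together with an optimal subgradient. Ali and Tibshirani [3, Section 4.5] extended that approach to other losses. The treatment in [4] covers partly smooth penalties and relies on partial smoothness and o-minimal geometry. Recent work such as [5, 6] concerns Lipschitz stability of solution maps, which is a different conclusion. We know of no earlier proof of Theorem 1 that dispenses with subgradients.

### 4.2. Test directions and extreme points

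Testing optimality along finitely many directions is a classical idea, found in the simplex method and in Graver's test sets [7]. The flat directions form the critical cone of sensitivity analysis [8]. For $D=\mathrm{Id}$, the test directions can be taken to be the signed coordinate vectors. The slope conditions are then the usual correlation inequalities used for the Lasso [9, 10]. Our proof shows that the analysis case can be handled in the same way.

The link between $(H_J)$ and extreme points in Theorem 2(ii) is due to Dupuis and Vaiter [11]. We include a short proof for completeness.

### 4.3. Degrees of freedom

The formula for $df_\lambda$ was obtained in [1] and [2], and was later derived from a general theory of projection estimators in [12]. The Lipschitz property that justifies Stein's lemma is standard and is used in [2]. The passage from Theorem 2 to Corollary 2 is the usual one.

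## 5. Conclusion

Local affinity of $\ell^1$-analysis minimizers comes down to the signs of finitely many linear forms. The transition space contains every point at which one of them is zero without being identically zero. This gives the theorem of [1], and an exact criterion for its conclusion, without perturbing a dual variable.

## Appendix A. Proofs

We use three standard results, and only the first is needed for Theorem 1.

- **(F1)** A cone in $\mathbb R^N$ defined by finitely many homogeneous weak linear inequalities is the set of nonnegative combinations of finitely many vectors [13, Theorem 19.1].
- **(F2)** A nonempty compact convex subset of $\mathbb R^N$ is the convex hull of its extreme points [13, Corollary 18.5.1].
- **(F3)** If $f:\mathbb R^Q\to\mathbb R^Q$ is Lipschitz and $w\sim\mathcal N(0,\sigma^2\mathrm{Id})$, then $\mathbb E\langle w,f(\mu_0+w)\rangle=\sigma^2\,\mathbb E\operatorname{div}f(\mu_0+w)$ [14].

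### A.1. Preparatory lemma

Let $x$ have $D$-support $I$, $D$-cosupport $J$ and $s=\operatorname{sign}(D^*x)$. For any $h$ and all small $t>0$, the entries of $D_I^*(x+th)$ keep the signs $s_I$. Expanding the objective therefore gives

$$
\mathcal L_p(x+th)=\mathcal L_p(x)+t\,\mathcal L_p'(x;h)+\tfrac{t^2}{2}\|\Phi h\|^2, \tag{1}
$$

where the *slope* along $h$ is

$$
\mathcal L_p'(x;h)=\langle g,h\rangle+\lambda\|D_J^*h\|_1,\qquad g=\Phi^*(\Phi x-y)+\lambda D_Is_I. \tag{2}
$$

By convexity, $x$ is a minimizer if and only if all its slopes are nonnegative.

**Lemma 1.** *There is a finite set $E\subset\mathbb R^N$, depending only on $D$, such that $x$ minimizes $\mathcal L_p$ as soon as $\mathcal L_p'(x;h)\ge0$ for all $h\in E$.*

*Proof.* The cones $\{h:\varepsilon_i\langle d_i,h\rangle\ge0\text{ for all }i\}$, for $\varepsilon\in\{\pm1\}^P$, cover $\mathbb R^N$. On each of them, the slope (2) coincides with a linear function of $h$. Let $E$ consist of finitely many generators of each cone, given by (F1). ∎

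### A.2. Proof of Theorem 1

We drop the superscript $[J]$.

*The candidate and its slopes.* For $h\in\mathcal G_J$, the slopes at $x$ along $\pm h$ are $\pm\langle g,h\rangle$. Both are nonnegative, so $g\perp\mathcal G_J$. Hence $0=\Gamma g=x-X(p)$.

The map $X$ is continuous with values in $\mathcal G_J$, so $\operatorname{sign}(D^*X(\bar p))=s$ for $\bar p$ near $p$. Substituting $X(\bar p)$ in (2), the slope of $\mathcal L_{\bar p}$ at $X(\bar p)$ along $h$ is

$$
\ell_h(\bar p)=\langle\tilde\Pi\bar y-\bar\lambda\tilde\Omega s_I,\ h\rangle+\bar\lambda\|D_J^*h\|_1. \tag{3}
$$

This is a linear form in $\bar p$, and $\ell_h(p)\ge0$ for every $h$ because $x$ is optimal. By Lemma 1, it suffices to show that for each fixed $h$ we have $\ell_h\ge0$ near $p$. If $\ell_h(p)>0$, this follows from continuity.

*A zero slope stays zero.* Suppose that $\ell_h(p)=0$. Put

$$
K=\{j\in J:\langle d_j,h\rangle\neq0\},\qquad \varepsilon_K=\operatorname{sign}(D_K^*h).
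$$

Then $h\in\mathcal G_{J\setminus K}$, and for all $z\in\mathcal G_{J\setminus K}$ near $h$,

$$
0\le\ell_z(p)=\langle\tilde\Pi y-\lambda\tilde\Omega s_I+\lambda D_K\varepsilon_K,\ z\rangle ,
$$

with equality at $z=h$. The right-hand side is a linear function on $\mathcal G_{J\setminus K}$ with a local minimum, so it vanishes on that subspace. This says that $p\in\mathcal H_{J,K,s_I,\varepsilon_K}$.

Since $p\notin\mathcal H$, Definition 1 forces $\operatorname{Im}\tilde\Pi\subseteq\operatorname{Im}D_{J\setminus K}$, and therefore $h\perp\operatorname{Im}\tilde\Pi$. So (3) reduces to $\ell_h(\bar p)=c\bar\lambda$ for a constant $c$. As $\ell_h(p)=0$ and $\lambda>0$, we get $c=0$. ∎

### A.3. Proof of Proposition 1

The first part of A.2 does not use $p\notin\mathcal H$, and the flat directions are those with $\ell_h(p)=0$. The vector

$$
v=\tilde\Pi^*h=(\Phi\Gamma\Phi^*-\mathrm{Id})\Phi h
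$$

is zero exactly when $\Phi h\in\Phi(\mathcal G_J)$.

If $v=0$ for every flat $h$, then $h\perp\operatorname{Im}\tilde\Pi$ for every flat $h$, and the proof ends as in A.2. If $v\neq0$ for some flat $h$, then $\ell_h(y-tv,\lambda)=-t\|v\|^2<0$. In that case $X(y-tv,\lambda)$ is not a minimizer for any small $t>0$. ∎

### A.4. Proof of Theorem 2

(i) The set $\mathcal H_{\cdot,\lambda}$ is a finite union of sets of the form $\{y:\mathrm P\tilde\Pi^{[J]}y=b\}$, where $\mathrm P$ is the orthogonal projector onto $\mathcal G_{J\setminus K}$. We have $\mathrm P\tilde\Pi^{[J]}\neq0$, because $\operatorname{Im}\tilde\Pi^{[J]}\not\subseteq\operatorname{Im}D_{J\setminus K}=\operatorname{Ker}\mathrm P$. Each of these sets is therefore empty or a proper affine subspace.

(ii) Extreme points exist by (F2). Let $x$ be one, with $D$-cosupport $J$, and let $h\in\operatorname{Ker}\Phi\cap\mathcal G_J$. The slopes along $\pm h$ are opposite and nonnegative, hence zero. By (1), both $x\pm th$ are minimizers for small $t>0$. Thus $h=0$.

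(iii) Let $x$ and $x'$ be solutions for $y$ and $y'$. Optimality of $x$ and convexity of the penalty give

$$
0\le\mathcal L_{y,\lambda}'(x;x'-x)\le\langle\Phi x-y,\Phi x'-\Phi x\rangle+\lambda\big(\|D^*x'\|_1-\|D^*x\|_1\big).
$$

Adding the same inequality with $(x,y)$ and $(x',y')$ exchanged yields

$$
\|\Phi x'-\Phi x\|^2\le\langle y'-y,\Phi x'-\Phi x\rangle .
$$

So $\mu_\lambda$ is single-valued and $1$-Lipschitz.

Now let $y\notin\mathcal H_{\cdot,\lambda}$, and take any solution satisfying $(H_J)$, which exists by (ii). Theorem 1 gives, for $\bar y$ near $y$,

$$
\mu_\lambda(\bar y)=\Phi X(\bar y,\lambda)=\mu_\lambda(y)+\Phi\Gamma^{[J]}\Phi^*(\bar y-y).\qquad∎
$$

### A.5. Proof of Corollary 1

By (F2), $x=\sum_k\theta_kx_k$ is a finite convex combination of extreme solutions. By Theorem 2(ii), Theorem 1 applies to each $x_k$ and gives a linear map $X_k$. Solution sets are convex, so $X=\sum_k\theta_kX_k$ has the required properties. ∎

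### A.6. Proof of Corollary 2

Write $\mu=\mu_\lambda(y)$. By Theorem 2, we may apply (F3) to $f=A^*A(\mu_\lambda-\mu_0)$, which gives

$$
\mathbb E\langle Aw,A(\mu-\mu_0)\rangle=\sigma^2\,\mathbb E\operatorname{tr}\big(A\Phi\Gamma^{[J]}\Phi^*A^*\big). \tag{4}
$$

For $A=\mathrm{Id}$, the left-hand side is $\sigma^2df_\lambda$. The trace is then $\dim\Phi(\mathcal G_J)$, which equals $\dim\mathcal G_J$ by $(H_J)$.

For general $A$, take expectations in

$$
\|A(y-\mu)\|^2=\|A(\mu-\mu_0)\|^2+\|Aw\|^2-2\langle Aw,A(\mu-\mu_0)\rangle ,
$$

and use (4) together with $\mathbb E\|Aw\|^2=\sigma^2\operatorname{tr}(A^*A)$. ∎
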